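\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\T{Teichm\"uller }
\def\qc{quasiconformal }
\def\de{\Delta}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\da{\delta\alpha}
\def\db{\delta\beta}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\id{\mathrm{id}}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\bf On uniqueness of geodesic disks in infinite-dimensional \T space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Li showed that a non-Strebel point of a \T space $T(S)$ lies with the basepoint on infinitely many geodesic disks. The corresponding problem for Strebel points has remained open in infinite dimensions. We solve it for every hyperbolic Riemann surface $S$: the only geodesic disk through the basepoint and a Strebel point is the \T disk. Hence every isometric embedding of the hyperbolic plane into $T(S)$ is holomorphic or antiholomorphic, unless it projects isometrically into the asymptotic \T space $AT(S)$. The same holds for embeddings of an arbitrarily small open piece of the hyperbolic plane.
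\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification.} 30F60, 30C75, 30C62.}
\footnotetext{{\it Key words and phrases.} \T space, asymptotic \T space, geodesic disk, Strebel point.}}

\section{Introduction}

Throughout, $S$ is a Riemann surface whose universal cover is the unit disk $\de$. No assumption is made on its topology or its ideal boundary. We write $T(S)$ for its \T space, $AT(S)$ for its asymptotic \T space \cite{GS,EGL,GL}, and $\pi:T(S)\to AT(S)$ for the projection. The \T metrics $d_T$ and $d_{AT}$ satisfy
\[
d_{AT}(\pi\sigma,\pi\tau)\le d_T(\sigma,\tau).
\]
We call $\sigma,\tau$ a \emph{Strebel pair} if the inequality is strict. A \emph{Strebel point} is a point that forms a Strebel pair with the basepoint $[0]$. Strebel points are open and dense in $T(S)$ \cite{La}.

A geodesic, a straight line and a \emph{geodesic disk} are isometric images of a compact interval, of $\mathbb R$, and of $\de$ with its hyperbolic metric of curvature $-4$, respectively. A basic question is when two points lie on only one such object. For geodesics and for holomorphic geodesic disks in $T(S)$ the answer is due to Li \cite{Li1} and Earle, Kra and Krushkal \cite{EKK}. For straight lines it is due to Earle and Li \cite{ELi}.

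For general geodesic disks, Li \cite{Li2} proved that a non-Strebel pair lies on infinitely many of them; see also \cite{Yao3}. Yao studied nonuniqueness of geodesics and straight lines in $AT(\de)$ in \cite{Yao1}, and showed in \cite{Yao2} that any two points of $AT(\de)$ lie on infinitely many geodesic disks. The case of a Strebel pair, which is the generic one in $T(S)$, is stated as an open problem in \cite{Yao2}. Antonakoudis \cite{An} settled it for finite-dimensional \T spaces, where every geodesic disk is a \T disk. We settle it in general.

\begin{theorem}\label{Th:main}
Let $F:\de\to T(S)$ be an isometric embedding with $F(0)=[0]$. If $F(\de)$ contains a Strebel point, then there is an integrable holomorphic quadratic differential $\vp\neq0$ on $S$ such that
\[
F(t)\equiv\big[t\,\bar\vp/|\vp|\big]\qquad\text{or}\qquad F(t)\equiv\big[\bar t\,\bar\vp/|\vp|\big].
\]
\end{theorem}

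Together with Li's theorem this gives the complete answer. It also shows that nonholomorphic geodesic disks arise only from the asymptotic \T space.

\begin{theorem}\label{Th:unique}
Two distinct points of $T(S)$ lie on exactly one geodesic disk if and only if they form a Strebel pair. Every geodesic disk that is not a \T disk is mapped isometrically into $AT(S)$ by $\pi$.
\end{theorem}

For instance, a geodesic disk in the universal \T space that contains two different classes of symmetric homeomorphisms is a \T disk. The rigidity is moreover local.

\begin{theorem}\label{Th:local}
The conclusion of Theorem \ref{Th:main} holds on $U$ for every isometric embedding $F:U\to T(S)$ of a disk $U=\{|t|<r\}\subset\de$ such that $F(0)=[0]$ and $F(U)$ contains a Strebel point.
\end{theorem}

The proof uses no recurrence or ergodicity, and no smoothness of $F$ is assumed. Near a Strebel pair, a geodesic disk contains many thin triangles whose sides are \T geodesics. Composing the three \T mappings around such a triangle gives a self-mapping of $S$ that is homotopic to the identity modulo the ideal boundary. Its first variation shows that, as a geodesic turns, the argument of its quadratic differential changes at a rate of the form $c_0+c_1x+c_2y+c_3xy$ in natural coordinates. If this rate is not constant, the second variation produces a polynomial vector field vanishing on the boundary of a plane region of finite area. An algebraic computation rules this out.

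Section \ref{S:prel} collects known facts. Section \ref{S:trivial} contains a variation formula for trivial mappings, from which the first variation is derived in Section \ref{S:first}. Theorems \ref{Th:main} and \ref{Th:unique} are proved in Section \ref{S:disk}, and Theorem \ref{Th:local} in Section \ref{S:local}.

\section{Some preliminaries}\label{S:prel}

\subsection{\T space and trivial mappings}

Our general reference is \cite{GL}. A \qc self-mapping $g$ of $S$ is \emph{trivial} if it is homotopic to the identity modulo the ideal boundary. Equivalently, it has a lift $\tilde g$ to $\de$ that fixes $\partial\de$ pointwise. The trivial $K$-\qc mappings form a compact family, and their lifts move points by a hyperbolic distance bounded in terms of $K$.

Let $M(S)$ be the open unit ball of Beltrami differentials. Two elements $\mu_1,\mu_2$ of $M(S)$ define the same point of $T(S)$ exactly when some trivial mapping is conformal from the structure $\mu_1$ to the structure $\mu_2$. The distance $d_T$ is $\frac12\log$ of the least maximal dilatation in a class. The distance $d_{AT}$ is defined likewise, with the dilatation measured outside compact sets and an infimum taken over those sets. If $S$ has finite analytic type, then $d_{AT}=0$. A change of basepoint preserves both metrics and the complex structure.

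We write $\mu_f$ and $K_f$ for the Beltrami differential and the pointwise dilatation of $f$, and $d_H$ for the hyperbolic distance.

\subsection{Strebel points and Hamilton sequences}

Let $Q(S)$ be the space of integrable holomorphic quadratic differentials and $Q^1(S)$ its unit sphere. For $\vp\in Q^1(S)$ put $\mu_\vp=\bar\vp/|\vp|$. The map $t\mapsto[t\mu_\vp]$ is a holomorphic isometry of $\de$ into $T(S)$. Its image is a \emph{\T disk}, and the image of $(-1,1)$ is a \emph{\T line}; we use these names for any basepoint. A sequence $\psi_n\in Q^1(S)$ is a \emph{Hamilton sequence} for $\mu_\vp$ if $\re\iint\mu_\vp\psi_n\to1$. It is \emph{degenerating} if it tends to $0$ locally uniformly. We use three known facts.

\smallskip\noindent
(A) A Strebel point equals $[k\mu_\vp]$ for unique $k\in(0,1)$ and $\vp\in Q^1(S)$, and only one geodesic joins it to $[0]$ \cite{GL,Li1,EKK}.

\smallskip\noindent
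(B) For $0<|t|<1$, the point $[t\mu_\vp]$ is a Strebel point if and only if $\mu_\vp$ has no degenerating Hamilton sequence. In that case every Hamilton sequence converges to $\vp$ in norm \cite{ELi,La,GL}. Changing the basepoint twice, we see that if one pair in a \T disk is a Strebel pair, then so is every pair of distinct points in it.

\smallskip\noindent
(C) The Reich--Strebel inequalities \cite{RS,St1,GL}. If $f,f_1:S\to R$ are \qc and homotopic modulo the ideal boundary, then for $\psi\in Q^1(S)$
\begin{equation}\label{Eq:rs1}
1\le\iint_S\frac{\big|1-\mu_f\psi/|\psi|\big|^2}{1-|\mu_f|^2}\,\big(K_{f_1^{-1}}\circ f\big)\,|\psi|.
\end{equation}
If $[\mu_f]=[k\mu_\vp]$ with $k\geq0$, then
\begin{equation}\label{Eq:rs2}
\frac{1+k}{1-k}\le\iint_S\frac{\big|1+\mu_f\vp/|\vp|\big|^2}{1-|\mu_f|^2}|\vp|\le\iint_SK_f|\vp|.
\end{equation}
If $g$ is trivial and $K$-quasiconformal, then (\ref{Eq:rs1}) gives
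\begin{equation}\label{Eq:rs3}
\Big|\iint_S\mu_g\psi\Big|\le C_K\iint_S|\mu_g|^2|\psi|,\qquad\psi\in Q(S).
\end{equation}

\subsection{Flat structures}

Fix $\vp\in Q^1(S)$ and let $Y$ be the complement of its zeros. On $Y$ we have natural coordinates $z=x+iy$ with $\vp=dz^2$, defined up to $z\mapsto\pm z+c$. Unless stated otherwise, integrals of functions and $L^2$-norms refer to the measure $dxdy$, which has total mass $1$. For $\la>0$ let $S_\la$ be $S$ with the complex coordinate $z_\la=x+i\la y$. These surfaces form the \T line of $\vp$.

A function or form on $Y$ is \emph{odd} if it changes sign with $dz$, that is, if it is anti-invariant on the double cover defined by $\sqrt\vp$. For example, $dx$ and $dy$ are odd. Let $\cE$ be the $L^2$-closure of the forms $dw$, where $w$ is real, odd, smooth and compactly supported in $Y$. Then
\begin{equation}\label{Eq:stokes}
\iint_Ye\wedge\sigma=0\quad\text{for $e\in\cE$ and every closed odd $L^2$ form $\sigma$}.
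\end{equation}
Closedness is meant in the sense of distributions. By Weyl's lemma, for each $\la$, a real closed odd $L^2$ form is the sum of an element of $\cE$ and an odd $L^2$ form that is harmonic in $z_\la$.

\section{A variation formula for trivial mappings}\label{S:trivial}

For a self-mapping $g$ of $S$, let $g^1,g^2$ be its components and $Dg$ its Jacobian matrix in natural coordinates. The matrix is defined up to sign. Where $g$ is close to the identity we use the same coordinate at $p$ and at $g(p)$.

Part (1) of the next lemma is the length--area estimate that underlies the Reich--Strebel inequality and the Dirichlet principle; compare \cite{St1,MS,SS}. We include a proof because we need this precise form on an arbitrary surface.

\begin{lemma}\label{Th:height}
Let $g$ be trivial.\\
(1) $\iint|g^1_x|\ge1$ and $\iint|g^2_y|\ge1$.\\
(2) If $f_1,f_2$ are functions on $S$ that are Lipschitz in the flat metric, then
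$\iint d(f_1\circ g)\wedge df_2=\iint df_1\wedge df_2$.
\end{lemma}

\begin{proof}
Let $E(p)$ be the flat length of the hyperbolic segment from a lift $\tilde p$ to $\tilde g(\tilde p)$. These segments have bounded hyperbolic length. By the mean value inequality, $E(p)^2$ is at most a constant times the integral of the lift of $|\vp|$ over a hyperbolic ball of fixed radius about $\tilde p$. Integration over a fundamental domain gives
\begin{equation}\label{Eq:displace}
\iint_SE^2\,dA_{H}<\infty,
\end{equation}
where $dA_H$ is the hyperbolic area.

For (2), put $w=f_1\circ g-f_1$. Then $|w|\le CE$ and $dw\in L^2$. Take compactly supported cutoffs $\chi_n\to1$ whose hyperbolic gradients tend to $0$ uniformly. We have $\iint d(\chi_nw)\wedge df_2=0$, and $w\,d\chi_n\to0$ in $L^2$ by (\ref{Eq:displace}). This proves (2).

For (1), recall that a horizontal segment minimizes $\int|dx|$ among homotopic arcs with the same endpoints \cite{St2}. So on almost every horizontal trajectory, each segment of length $L$ from $p$ to $p'$ satisfies
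\begin{equation}\label{Eq:segment}
\int|g^1_x|\,dx\ge L-E(p)-E(p').
\end{equation}
The horizontal flow on the double cover preserves a finite measure. Hence the trajectories that are infinite in exactly one direction form a null set. So do those that run into a zero of $\vp$.

Let $Y_\infty$ be the union of the trajectories that are infinite in both directions. Averaging (\ref{Eq:segment}) over the initial point gives
\[
\iint_{Y_\infty}|g^1_x|\ge\iint_{Y_\infty}\big(1-2\min(E/L,1)\big).
\]
The right side tends to the area of $Y_\infty$ as $L\to\infty$.

The remaining trajectories have finite length and leave every compact subset of $S$ at both ends. Both ends therefore have infinite hyperbolic length. By (\ref{Eq:displace}) and the Schwarz inequality, $E$ is integrable for hyperbolic length on almost all of them. So $E$ has lower limit $0$ at both ends, and by (\ref{Eq:segment}) the integral of $|g^1_x|$ along the trajectory is at least its length. Fubini's theorem gives $\iint|g^1_x|\ge1$. Replacing $\vp$ by $-\vp$ gives the other inequality.
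\end{proof}

\begin{lemma}\label{Th:stable}
Suppose $\|\mu_1\|_\infty,\|\mu_2\|_\infty\le k<1$, and a trivial mapping $g$ is conformal from the structure $\mu_1$ to the structure $\mu_2$. Then
\[
\iint\min_\pm|Dg\pm I|^2\le C_k\iint\big(|\mu_1|^2+|\mu_2|^2\big).
\]
\end{lemma}

\begin{proof}
Let $*$ be the Hodge star of $\mu_1$, and define $|\sigma|_*$ by $\sigma\wedge*\sigma=|\sigma|_*^2\,dx\wedge dy$. This norm is comparable to the Euclidean one. Put $e_j=2(1+|\mu_j|^2)/(1-|\mu_j|^2)$. Then
\[
|dx|_*^2+|dy|_*^2=e_1,\qquad|dx+*dy|_*^2=|dy-*dx|_*^2=e_1-2.
\]
By conformal invariance, $\iint(|dg^1|_*^2+|dg^2|_*^2)=\iint e_2$. Lemma \ref{Th:height} now gives
\begin{align*}
\iint\Big(\min_\pm|dg^1\pm*dy|_*^2+\min_\pm|dg^2\pm*dx|_*^2\Big)
&=\iint\big(e_1+e_2-2|g^1_x|-2|g^2_y|\big)\\
&\le\iint(e_1+e_2-4).
\end{align*}
Thus the distance from $Dg$ to the four matrices $\operatorname{diag}(\pm1,\pm1)$ satisfies the required bound. Since $\det Dg>0$ almost everywhere, $Dg$ stays a definite distance from the two of determinant $-1$. The lemma follows.
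\end{proof}

Let $\cM$ be the space of pairs $(u,v)$ of real $L^2$ functions on $Y$ for which there is a real $q\in L^2$ with
\begin{equation}\label{Eq:defM}
q\,dx-u\,dy\in\cE,\qquad v\,dx+q\,dy\in\cE.
\end{equation}

\begin{theorem}\label{Th:variation}
Let $\ep_n\to0^+$, and let $g_n$ be trivial $K$-\qc mappings with $\iint\min_\pm|Dg_n\pm I|^2=O(\ep_n^2)$. Suppose that, locally uniformly on $Y$,
\[
g_n\to\id,\qquad\frac{Dg_n-I}{\ep_n}\to\begin{pmatrix}q&-u\\ v&q\end{pmatrix}.
\]
Then $(u,v)\in\cM$.
\end{theorem}

\begin{proof}
The odd forms $\sigma_1=q\,dx-u\,dy$ and $\sigma_2=v\,dx+q\,dy$ are closed, and they are in $L^2$ by Fatou's lemma. Fix $\la>0$. Let $\mu_n$ be the Beltrami coefficient of $g_n:S_\la\to S_\la$ in the coordinate $z_\la$. Then $\|\mu_n\|_2=O(\ep_n)$, and $\mu_n/\ep_n$ converges weakly to the coefficient $\nu$ of $d\bar z_\la$ in $\sigma_1+i\la\sigma_2$.

Let $\kappa\in L^2$ be a function on $Y$ that is holomorphic in $z_\la$. At a zero of $\vp$ of order $m\ge1$, its order is at least $-(m+1)/2\ge-m$. Hence $\kappa\,dz_\la^2\in Q(S_\la)$. By (\ref{Eq:rs3}) and dominated convergence,
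\[
\Big|\iint\mu_n\kappa\Big|\le C\|\mu_n\|_2\|\mu_n\kappa\|_2=o(\ep_n).
\]
Thus $\iint\nu\kappa=0$. By (\ref{Eq:stokes}), the harmonic part of $\sigma_1+i\la\sigma_2$ has no antiholomorphic component. So
\begin{equation}\label{Eq:hodge}
\sigma_1+i\la\sigma_2-\kappa_\la\,dz_\la\in\cE+i\cE
\end{equation}
for some $\kappa_\la\in L^2$ holomorphic in $z_\la$.

Take the wedge product of this decomposition for $\la$ with the conjugate of the one for $\la'$. After integrating and dividing by $-i(\la+\la')$, we obtain
\[
\iint\kappa_\la\overline{\kappa_{\la'}}=\iint\sigma_1\wedge\sigma_2\qquad\text{for all }\la,\la'>0.
\]
Hence $\|\kappa_1-\kappa_2\|_2=0$. A function holomorphic in both $z_1$ and $z_2$ is a constant $c$. From (\ref{Eq:hodge}) for $\la=1,2$, the forms $\sigma_1-c\,dx$ and $\sigma_2-c\,dy$ lie in $\cE+i\cE$. So (\ref{Eq:defM}) holds with $q-\re c$ in place of $q$.
\end{proof}

We shall test $\cM$ against the spaces
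\[
\cG_1=\{b\in L^2: b_y\,dx\text{ is exact on }Y\},\qquad
\cG_2=\{b\in L^2: b_x\,dy\text{ is exact on }Y\}.
\]
Here $b$ is real, and exactness is meant in the sense of distributions. Both spaces are closed, since a current is exact if and only if it annihilates the closed test forms.

\begin{lemma}\label{Th:orth}
The space $\cM$ is closed. If $(u,v)\in\cM$, then
\[
\iint uv\le0,\qquad u\perp\cG_1,\qquad v\perp\cG_2.
\]
\end{lemma}

\begin{proof}
The wedge product of the two forms in (\ref{Eq:defM}) has integral $0$, so $\|q\|_2^2=-\iint uv$. This gives the inequality. It also shows that $q$ depends continuously on $(u,v)$, so $\cM$ is closed.

Let $b\in\cG_1$ and $b_y\,dx=dP$. In a coordinate rectangle, $P=P(x)$ and $b=P'(x)y+r(x)$, where $P'$ and $r$ are locally square integrable. Let $\chi(s)=m\arctan(s/m)$. The odd forms
\[
\chi(P)\,dx,\qquad\chi(P)\,dy+\chi'(P)\,b\,dx
\]
are closed, and they are in $L^2$ because $Y$ has finite area. Pair the first with $v\,dx+q\,dy$ and the second with $q\,dx-u\,dy$. By (\ref{Eq:stokes}),
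\[
\iint q\,\chi(P)=0,\qquad\iint\big(q\,\chi(P)+\chi'(P)\,ub\big)=0.
\]
Subtracting and letting $m\to\infty$ gives $\iint ub=0$. The proof for $\cG_2$ is the same with $x$ and $y$ exchanged.
\end{proof}

\section{The first variation along a Strebel line}\label{S:first}

Let $F$ be an isometric embedding of the hyperbolic plane into $T(S)$. We use the upper half-plane $\mathbb H$, and write $R_\omega$ for the marked surface $F(\omega)$. An oriented hyperbolic line $\ell$ is a \emph{Strebel line} if $F(\ell)$ contains a Strebel pair. This is an open condition on $\ell$, because $d_T$ and $d_{AT}$ are continuous.

By the triangle inequality for $d_{AT}$, the endpoints of any segment of $F(\ell)$ containing that pair form a Strebel pair. So $F(\ell)$ is a \T line by (A), and all its pairs are Strebel pairs by (B). For $\omega\in\ell$ let $\vp_{\omega,\ell}\in Q^1(R_\omega)$ be the differential that generates $F(\ell)$ in the positive direction.

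\begin{lemma}\label{Th:angle}
Suppose two Strebel lines $\ell,\ell'$ meet at $\omega$ with angle $\theta$. For $\vp=\vp_{\omega,\ell}$ and $\vp'=\vp_{\omega,\ell'}$ we have
\[
\re\iint_{R_\omega}\mu_{\vp'}\vp=\cos\theta.
\]
\end{lemma}

\begin{proof}
Fix $\eta\in\ell$ before $\omega$. Let $f:R_\eta\to R_\omega$ be the \T mapping and $K$ its dilatation. Let $\omega_t\in\ell'$ be at signed distance $t$ from $\omega$, and let $f_t$ be $f$ followed by the \T mapping $R_\omega\to R_{\omega_t}$. With $c=\re(\mu_{\vp'}\overline{\mu_\vp})$, we have uniformly
\[
K_{f_t}=K\big(1+2t\,c\circ f+O(t^2)\big),\qquad
e^{2d_H(\eta,\omega_t)}=K\big(1+2t\cos\theta+O(t^2)\big).
\]
For small $t$, the mapping $f_t$ is equivalent to a \T mapping with differential $\psi_t\in Q^1(R_\eta)$. Since $\mu_{f_t}\to\mu_f$ uniformly, the first inequality in (\ref{Eq:rs2}) shows that $\re\iint\mu_{\psi_0}\psi_t\to1$. Hence $\psi_t\to\psi_0$ in norm, by (B). Now use $e^{2d_H(\eta,\omega_t)}\le\iint K_{f_t}|\psi_t|$ and let $t\to0$ from both sides. This gives $\cos\theta=\iint(c\circ f)|\psi_0|=\iint c|\vp|$.
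\end{proof}

Parametrize a Strebel line as $\la\mapsto\gamma(i\la)$, with $\gamma\in PSL_2(\mathbb R)$ and the line oriented towards $\gamma(0)$. The \T mappings along it identify its surfaces with a single flat surface of area $1$, on which $R_{\gamma(i\la)}$ has the complex coordinate $x+i\la y$. Suppose two such lines meet at $\gamma(i\la)=\gamma'(i\la')$. On the common Riemann surface, away from the zeros of the two differentials,
\begin{equation}\label{Eq:h}
dx'+i\la'dy'=e^h(dx+i\la\,dy),
\end{equation}
where $h$ is holomorphic and defined modulo $\pi i$. Lemma \ref{Th:angle} reads
\begin{equation}\label{Eq:sin}
\iint\sin^2(\im h)\,dxdy=\sin^2(\theta/2).
\end{equation}

Fix a Strebel line $\ell_0$. After an isometry of $\mathbb H$ and a change of basepoint, $\ell_0$ is the imaginary axis and $R_{i\la}=S_\la$ for some $\vp\in Q^1(S)$. Define $\ell(\alpha,\beta)$ to be the line parametrized by
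\[
\gamma_{\alpha,\beta}(i\la),\qquad\gamma_{\alpha,\beta}(w)=\frac{w-\alpha}{1+\beta w}.
\]
It is a Strebel line for small $\alpha,\beta$. If $0\le\alpha<\alpha'$ and $0\le\beta<\beta'$, then $\ell(\alpha,\beta)$ and $\ell(\alpha',\beta')$ cross. A direct computation gives the parameters and the angle of the crossing:
\begin{equation}\label{Eq:cross}
\la\la'=\frac{\alpha'-\alpha}{\beta'-\beta},\qquad
\frac{\la}{\la'}=\frac{1+\alpha\beta'}{1+\alpha'\beta},\qquad
\tan\frac\theta2=\frac{\la'(\beta'-\beta)}{1+\alpha'\beta}.
\end{equation}
In particular, for $\alpha,\beta>0$ the line $\ell(\alpha,\beta)$ crosses $\ell_0$ at $\la=\la'=\sqrt{\alpha/\beta}$. Through this crossing we regard its flat structure as a flat structure on $S$.

When two such lines cross each other, we obtain two conformal structures on $S$ that define the same point of $T(S)$. So there is a trivial mapping $g$ that is conformal from the first to the second. We call it the \emph{holonomy} of the triangle formed by the two lines and $\ell_0$. On $S$, the left side of (\ref{Eq:h}) is then pulled back by $g$. If the first line is $\ell_0$, we put $g=\id$.

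\begin{lemma}\label{Th:compact}
Let $\ell_n=\ell(\alpha_n,\beta_n)$, where $\alpha_n,\beta_n\to0^+$ and $\alpha_n/\beta_n$ stays in a compact subset of $(0,\infty)$. Then the flat structures of $\ell_n$ converge to that of $\ell_0$, smoothly on compact subsets of $Y$.

Let $\ell_n'$ be a second such sequence, crossing $\ell_n$ in a fixed compact subset of $\mathbb H$. Then the holonomies $g_n$ are uniformly \qc and converge to the identity, smoothly on compact subsets of $Y$.
\end{lemma}

\begin{proof}
We may pass to subsequences. Suppose $\la_n=\sqrt{\alpha_n/\beta_n}\to\la$. On $S_{\la_n}$ put $\vp_n=\vp_{i\la_n,\ell_n}$ and $\vp^0_n=\la_n^{-1}dz_{\la_n}^2$. By Lemma \ref{Th:angle}, $\re\iint\mu_{\vp_n^0}\vp_n\to1$. The $\vp_n$, lifted to $\de$, form a normal family. So we may assume that they converge locally to $c\la^{-1}dz_\la^2$ with $0\le c\le1$.

Suppose $c<1$. Then $\|\vp_n-c\vp_n^0\|\to1-c$. The normalized differences $\psi_n$ degenerate, and $\re\iint\mu_{\vp^0_n}\psi_n\to1$. Since $S_\la,S_{\la/2}$ is a Strebel pair, the identity $S_\la\to S_{\la/2}$ is homotopic, modulo the ideal boundary, to a mapping $f_1$ of dilatation at most $K_1<2$ outside a compact set. Apply (\ref{Eq:rs1}) to $\psi_n$, to $f=\id$ and to $f_1$, both regarded as mappings $S_{\la_n}\to S_{\la_n/2}$. In the limit we get $1\le K_1/2$, a contradiction. Hence $c=1$, which proves the first statement.

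For the second, let the crossing points tend to $i\la^*$. The two conformal structures have uniformly bounded dilatation, and they converge on $Y$ to that of $S_{\la^*}$. So every limit of $g_n$ is trivial and conformal on $S_{\la^*}$, and is therefore the identity. The convergence is smooth because $g_n$ is holomorphic in smoothly converging local coordinates.
\end{proof}

We now magnify the space of lines at $\ell_0$. Fix $p_0\in Y$, a sequence $\ep_n\to0^+$ and a free ultrafilter on $\mathbb N$. Limits in $n$ are taken along this ultrafilter; this serves only to make compatible choices of convergent subsequences.

Let $\mathcal J$ consist of the zero sequence and all sequences $j=(\alpha_n,\beta_n)$ that converge to a point $(\alpha_j,\beta_j)$ of the open positive quadrant. Constant sequences are identified with points. To $j$ we attach the lines $\ell_{j,n}=\ell(\ep_n\alpha_n,\ep_n\beta_n)$. Write $j\prec j'$ if
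\[
\da=\alpha_{j'}-\alpha_j>0\quad\text{and}\quad\db=\beta_{j'}-\beta_j>0.
\]
By (\ref{Eq:cross}), the crossing of $\ell_{j,n}$ and $\ell_{j',n}$ then satisfies
\begin{equation}\label{Eq:asym}
\la_n\to\sqrt{\da/\db},\qquad\la_n'/\la_n=1+O(\ep_n^2),\qquad\theta_n/\ep_n\to2\sqrt{\da\,\db}.
\end{equation}

Let $h_n$ be the function in (\ref{Eq:h}) for this crossing. By Lemma \ref{Th:compact} we can choose its branch so that $h_n\to0$ on compact subsets of $Y$. By (\ref{Eq:sin}) and interior estimates for harmonic functions, $\im h_n$ and $dh_n$ are $O(\ep_n)$ on compact sets. We can therefore define real functions $\rho$ and $b=b[j,j']$ on $Y$ by
\begin{equation}\label{Eq:defb}
\lim_n\frac{h_n-\re h_n(p_0)}{\ep_n}=\rho+i\sqrt{\da\,\db}\;b.
\end{equation}
The limit is holomorphic in $x+i\sqrt{\da/\db}\,y$. Fatou's lemma and the Cauchy--Riemann equations give
\begin{equation}\label{Eq:CR}
\|b\|_2\le1,\qquad\db\,b_y\,dx-\da\,b_x\,dy=d\rho.
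\end{equation}
In real terms, (\ref{Eq:h}) says that $g_n^*(dx_{j'},dy_{j'})^T=A_{jj'}(dx_j,dy_j)^T$, where $(x_j,y_j)$ are the natural coordinates of $\ell_{j,n}$ and, locally uniformly,
\begin{equation}\label{Eq:matrix}
A_{jj'}=e^{\re h_n(p_0)}\big(I+\ep_nm_{jj'}+o(\ep_n)\big),\qquad
m_{jj'}=\begin{pmatrix}\rho&-\da\,b\\ \db\,b&\rho\end{pmatrix}.
\end{equation}

Call a function \emph{bilinear} if in natural coordinates it has the form $c_0+c_1x+c_2y+c_3xy$ with real coefficients.

\begin{theorem}\label{Th:first}
There is a bilinear function $a$ on $Y$ such that $b[j,j']=a$ whenever $j\prec j'$.
\end{theorem}

\begin{proof}
\textit{Step 1.} We show that for $0\prec j\prec j'$,
\begin{equation}\label{Eq:triangle}
(\alpha_j,\beta_j)\,b[0,j]+(\da,\db)\,b[j,j']-(\alpha_{j'},\beta_{j'})\,b[0,j']\in\cM.
\end{equation}
The holonomy satisfies $(A_{0j'}\circ g_n)\,Dg_n=A_{jj'}A_{0j}$. So there are constants $r_n\to1$ with
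\[
Dg_n=r_n\big(I+\ep_n(m_{0j}+m_{jj'}-m_{0j'})+o(\ep_n)\big)
\]
locally uniformly on $Y$.

Almost everywhere on $S$, the matrix $A_{0j}$ is a scalar times a rotation through $\im h$, conjugated by a diagonal matrix from a fixed compact set of invertible matrices. Here $h$ belongs to the crossing of $\ell_0$ and $\ell_{j,n}$. Hence the Beltrami coefficient of $x_j+i\la_ny_j$ on $S_{\la_n}$ has modulus at most $C|\sin\im h|$, and its $L^2$-norm is $O(\ep_n)$ by (\ref{Eq:sin}). The same is true of $x_{j'}+i\la_n'y_{j'}$, because $\la_n'/\la_n=1+O(\ep_n^2)$.

Lemma \ref{Th:stable}, applied on $S_{\la_n}$, gives $\iint\min_\pm|Dg_n\pm I|^2=O(\ep_n^2)$. In particular $r_n=1+O(\ep_n)$, so $(Dg_n-I)/\ep_n$ converges. Theorem \ref{Th:variation} now yields (\ref{Eq:triangle}).

\textit{Step 2.} Let $\Pi_1,\Pi_2$ be the orthogonal projections onto $\cG_1,\cG_2$. Put $\Phi(j)=\alpha_j\Pi_1b[0,j]$ and $\Phi(0)=0$. By (\ref{Eq:triangle}) and Lemma \ref{Th:orth},
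\begin{equation}\label{Eq:Phi}
\Phi(j')-\Phi(j)=\da\;\Pi_1b[j,j'],\qquad j\prec j'.
\end{equation}
Thus $\|\Phi(j')-\Phi(j)\|_2\le\da$. Two elements of $\mathcal J$ with the same limit $\alpha$ have a common upper bound with $\da$ arbitrarily small. So $\Phi(j)$ depends only on $\alpha_j$, and $\Pi_1b[j,j']$ depends only on $(\alpha_j,\alpha_{j'})$. In the same way, $\Pi_2b[j,j']$ depends only on $(\beta_j,\beta_{j'})$.

By (\ref{Eq:CR}), every weak limit of functions $b[j,j']$ with $\da/\db\to0$ lies in $\cG_1$. Every weak limit with $\db/\da\to0$ lies in $\cG_2$.

Choose $s_m\to0^+$ such that the value of $\Pi_1b$ for the pair $(\alpha_j,\alpha_{j'})=(1,1+s_m)$ converges weakly, say to $a_1$. For any $0<\beta<\beta'$, the weak cluster points of $b[(1,\beta),(1+s_m,\beta')]$ lie in $\cG_1$, so they all equal $a_1$. Hence the value of $\Pi_2b$ for the pair $(\beta,\beta')$ is $a_2=\Pi_2a_1$, whatever $\beta$ and $\beta'$ are. Letting $\beta\to0$ in the analogue of (\ref{Eq:Phi}) extends this to $\beta=0$.

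So $\Pi_2b[j,j']=a_2$ for all $j\prec j'$. By symmetry, $\Pi_1b[j,j']$ is also independent of $j,j'$, and its value $a_1$ equals $\Pi_1a_2$. The relations $a_2=\Pi_2a_1$ and $a_1=\Pi_1a_2$ force $a_1=a_2=:a$. Since $a\in\cG_1\cap\cG_2$, we have $a_{yy}=a_{xx}=0$. Thus $a$ is bilinear.

\textit{Step 3.} Let $j\prec j'$, and put $j''=(\alpha_j+s,\beta_{j'}-s)$ for small $s>0$. Combining the relations (\ref{Eq:triangle}) for the pairs among $j\prec j''\prec j'$ gives
\[
(s,\db-s)\,b[j,j'']+(\da-s,s)\,b[j'',j']-(\da,\db)\,b[j,j']\in\cM.
\]
By Step 2, both $b[j,j'']$ and $b[j'',j']$ tend weakly to $a$ as $s\to0$. Since $\cM$ is a closed subspace, it contains $(\da,\db)(a-b[j,j'])$. Lemma \ref{Th:orth} gives $\da\,\db\,\|a-b[j,j']\|_2^2\le0$.
\end{proof}

Any function $a$ obtained in this way, for some choice of the normalization, the sequence $\ep_n$ and the ultrafilter, is called a \emph{variation function} of $\ell_0$.

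\section{Geodesic disks through a Strebel point}\label{S:disk}

Our aim is to prove that variation functions are constant. We first integrate Theorem \ref{Th:first} along a pencil of lines. A \emph{developing map} is a natural coordinate continued to the universal cover of the complement of the zeros.

\begin{lemma}\label{Th:pencil}
Let $\ell_\theta$, $0\le\theta\le\theta_1$, be Strebel lines through $\omega$, parametrized by angle. Then the differentials $\vp_\theta=\vp_{\omega,\ell_\theta}$ all have the same zeros.

Fix a point $p_0$ that is not a zero. Let $\zeta_\theta$ be developing maps of positive multiples of $\vp_\theta$, continuous in $\theta$, such that $\zeta_\theta(p_0)=0$ and $|d\zeta_\theta(p_0)|$ is independent of $\theta$. Then $\theta\mapsto\zeta_\theta(p)$ is Lipschitz for each $p$, and for almost every $\theta$
\begin{equation}\label{Eq:ode}
\partial_\theta\zeta_\theta=H_\theta(\zeta_\theta).
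\end{equation}
Here $H_\theta$ is a polynomial, $H_\theta(0)=\re H_\theta'(0)=0$, and $2\im H'_\theta(\zeta_\theta)$ is, up to sign, a variation function of $\ell_\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{Th:angle} and (B), $\vp_\theta$ is continuous in norm. Work first on a short interval on which $\vp_\theta(p_0)\ne0$, for a suitable $p_0$. Let $\psi_\theta$ be the positive multiples of $\vp_\theta$ with $|\psi_\theta(p_0)|$ constant.

Given $\theta_0$ and a compact set avoiding the zeros of $\vp_{\theta_0}$, formula (\ref{Eq:sin}) and interior estimates give $\log(\psi_\theta/\psi_{\theta'})=O(|\theta-\theta'|)$ on that set for $\theta,\theta'$ near $\theta_0$. By the maximum principle, $\psi_\theta$ is Lipschitz in $\theta$ on every compact subset of $R_\omega$. So for almost every $\theta$ we have $\partial_\theta\psi_\theta=2h_\theta\psi_\theta$ with $h_\theta$ meromorphic.

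At such a $\theta$, apply Theorem \ref{Th:first} to the line $\ell_\theta$, with $\omega=i$ and the pair $0\prec(1,1)$. By (\ref{Eq:asym}) and (\ref{Eq:defb}), $\pm2\im h_\theta$ is a variation function. Hence $h_\theta$ is a polynomial of degree at most $2$ in the developing map. It is therefore bounded near the zeros of $\vp_\theta$, and so holomorphic on $R_\omega$. By the maximum principle again, $h_\theta$ is bounded on compact sets uniformly in $\theta$. The equation $\partial_\theta\psi_\theta=2h_\theta\psi_\theta$ then shows that the zeros do not move. Thus one point $p_0$ serves for all $\theta$, and integrating $\partial_\theta\,d\zeta_\theta=h_\theta\,d\zeta_\theta$ gives (\ref{Eq:ode}).
\end{proof}

For a bilinear polynomial $a$ on $\mathbb R^2$, define vector fields $J_+,J_-$ by $J_\pm(0)=0$ and
\[
DJ_+=\begin{pmatrix}P_+&0\\ a&P_+\end{pmatrix},\quad
DJ_-=\begin{pmatrix}P_-&a\\ 0&P_-\end{pmatrix},\quad
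P_+=\int_0^xa_y\,dx,\quad P_-=\int_0^ya_x\,dy.
\]
Write $[Z,Z']=DZ'\cdot Z-DZ\cdot Z'$. For $d=2,3$, let $\cP_d$ be the space of polynomial fields $V=(V^1,V^2)$ of degree at most $d$ such that
\[
V^1_x-V^2_y\ \text{ is constant},\qquad V^1_{yyy}=V^2_{xxx}=0.
\]
It contains all affine fields, and it contains $J_\pm$ if $\deg a\le d-1$.

\begin{lemma}\label{Th:algebra}
Let $a$ be bilinear of degree exactly $d-1$, where $d\in\{2,3\}$, and let $W\in[J_+,J_-]+\cP_d$. Then $W\not\equiv0$, and every component of $\mathbb R^2\setminus\{W=0\}$ has infinite area.
\end{lemma}

\begin{proof}
Moving the origin changes $J_\pm$ by constant fields and multiples of $(x,y)$. The space $\cP_d$ is preserved by translations and by brackets with these fields. So we may choose the origin freely. Let $\Theta$ be a greatest common divisor of $W^1$ and $W^2$. The sets $\{W=0\}$ and $\{\Theta=0\}$ differ by finitely many points, so it suffices to study $\Theta$.

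\textit{Case 1.} $d=2$. We may assume $a=c_1x+c_2y$. Then
\begin{gather*}
J_+=\big(\tfrac12c_2x^2,\ \tfrac12c_1x^2+c_2xy\big),\qquad
J_-=\big(\tfrac12c_2y^2+c_1xy,\ \tfrac12c_1y^2\big),\\
[J_+,J_-]=\tfrac12a^2\cdot(x,-y).
\end{gather*}
The leading form of $\Theta$ divides $xa^2$ and $ya^2$, hence $a^2$. So $\{\Theta=0\}$ is empty, a line, two parallel lines or a parabola. All complementary components have infinite area.

\textit{Case 2.} $d=3$. We may assume $a=c_0+c_3xy$ with $c_3\ne0$. Then
\begin{gather*}
J_+=\big(\tfrac16c_3x^3,\ c_0x+\tfrac12c_3x^2y\big),\qquad
J_-=\big(c_0y+\tfrac12c_3xy^2,\ \tfrac16c_3y^3\big),\\
[J_+,J_-]=\Theta_0\cdot(x,-y),\qquad\Theta_0=c_0^2+c_0c_3xy+\tfrac13c_3^2x^2y^2.
\end{gather*}
Thus $W^1$ has bidegree $(3,2)$, $W^2$ has bidegree $(2,3)$, and neither has a term of total degree $4$.

Suppose that a component of $\{\Theta\ne0\}$ has finite area. Some vertical line meets it in a set of finite positive length, so $\deg_y\Theta\ge2$. Likewise $\deg_x\Theta\ge2$. Hence $\Theta$ has bidegree $(2,2)$, and after scaling $\Theta$,
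\[
W^1=(x-x_0)\,\Theta,\qquad W^2=-(y-y_0)\,\Theta.
\]
The terms $x^3y$ in $W^1$ and $xy^3$ in $W^2$ are absent, so $\Theta$ has no terms $x^2y$ or $xy^2$. The terms $x^2y^2$ in $W^1,W^2$ are also absent, so $x_0=y_0=0$.

Therefore $f\cdot(x,-y)\in\cP_3$, where $f=\Theta-\Theta_0$. This makes $2f+xf_x+yf_y$ constant, so $f$ is constant and $\Theta$ is a polynomial in $xy$. Each component of $\{\Theta\ne0\}$ is then invariant under the flow $(x,y)\mapsto(e^tx,e^{-t}y)$, and has infinite area. This is a contradiction.
\end{proof}

\begin{lemma}\label{Th:constant}
Every variation function of every Strebel line is constant.
\end{lemma}

\begin{proof}
Suppose not. Let $d-1\in\{1,2\}$ be the largest degree that occurs. Choose $\ell_0$ and a variation function $a$ of this degree, and use the notation of Section \ref{S:first}. Let $z:\widetilde Y\to\mathbb R^2$ be the developing map with $z(p_0)=0$. Regard $a$ as a polynomial in $z=(x,y)$.

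Let $\Gamma$ be the monodromy group of $z$; it consists of maps $w\mapsto\pm w+c$. For $\da=\db=1$, the limit (\ref{Eq:defb}) is single-valued on $Y$ and is a holomorphic polynomial of degree $1$ or $2$ in $z$. So $\Gamma$ contains no nontrivial translation. It is trivial or generated by one half-turn. Hence $z$ descends to a cover of $Y$ of degree at most $2$. Let $N(w)$ be the number of preimages of $w$ in this cover. Then
\begin{equation}\label{Eq:N}
0<\iint_{\mathbb R^2}N<\infty.
\end{equation}
Let $B$ be the set of points having no neighborhood on which $N$ is almost everywhere constant. We omit from $B$ the center of the half-turn, if there is one. By (\ref{Eq:N}), $B$ is not contained in a line.

We shall find a field $W\in[J_+,J_-]+\cP_d$ that vanishes on $B$. Then $N$ is almost everywhere constant on each component of $\{W\ne0\}$. This contradicts (\ref{Eq:N}) and Lemma \ref{Th:algebra}.

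\textit{Step 1.} We compute a holonomy to second order. Put $j=(1,2)$ and $j'=(3,3)$. Number the pairs $(0,j)$, $(j,j')$, $(0,j')$ by $k=1,2,3$. For the $k$th pair put $Z_k=\db\,J_+-\da\,J_-$. Then
\begin{equation}\label{Eq:Z}
Z_3=Z_1+Z_2,\qquad[Z_1,Z_2]=-3[J_+,J_-].
\end{equation}

For each pair and each large $n$, turn the first line into the second about their crossing point. Parametrize this pencil by $t\in[0,1]$, proportionally to angle. All its lines are Strebel lines. By (\ref{Eq:cross}), for fixed $t>0$ they define an element of $\mathcal J$ whose limit divides the segment between the two points of the pair in the ratio $t:(1-t)$.

Apply Lemma \ref{Th:pencil} in the real coordinates $(\re\zeta,\la_n^{-1}\im\zeta)$, where $\la_n$ is the parameter of the crossing on the first line. Start the first and third pencils from $z$. Start the second from the final developing map of the first. By that lemma the zeros never move. So all these maps are defined on $\widetilde Y$, and the holonomy $g_n$ preserves $Y$.

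Equation (\ref{Eq:ode}) becomes the flow of a time-dependent field $\ep_nZ_{k,n}(t)$ that vanishes at $0$. Its derivative has equal diagonal entries and bilinear off-diagonal entries. By the maximality of $d$, it belongs to $\cP_d$. The fields $Z_{k,n}(t)$ are bounded in $\cP_d$, uniformly in $n$ and $t$. Indeed, the total angle is $O(\ep_n)$ and variation functions have $L^2$-norm at most $1$. By Lemma \ref{Th:compact}, all the flat structures in the pencils are uniformly close to that of $\ell_0$ on a fixed disk about $p_0$, so this bounds the coefficients.

On any fixed compact subset of $\mathbb R^2$, the flow up to time $t$ is therefore $\id+\ep_n\int_0^tZ_{k,n}+O(\ep_n^2)$ in $C^1$. By (\ref{Eq:matrix}) and Theorem \ref{Th:first}, its derivative near $0$ is also $I+\ep_nt\,DZ_k+o(\ep_n)$. Hence $\int_0^tZ_{k,n}\to tZ_k$, and the convergence is uniform in $t$ by equicontinuity. Put $V_{k,n}=\int_0^1Z_{k,n}\in\cP_d$. A second iteration of the integral equation shows that the time-one map is
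\[
G_k=\id+\ep_nV_{k,n}+\tfrac12\ep_n^2\,DZ_k\cdot Z_k+o(\ep_n^2).
\]
By (\ref{Eq:Z}), $V_n=V_{1,n}+V_{2,n}-V_{3,n}$ tends to $0$, and
\begin{equation}\label{Eq:second}
G_2\circ G_1-G_3=\ep_nV_n-\tfrac32\ep_n^2[J_+,J_-]+o(\ep_n^2)
\end{equation}
locally uniformly on $\mathbb R^2$.

The second and third pencils both end at $\ell_{j',n}$, and $g_n$ identifies the two copies of its flat surface. Let $\tilde g_n$ be the lift to $\widetilde Y$ that is close to the identity near $p_0$. The final developing map of the third pencil, composed with $\tilde g_n$, equals that of the second followed by an affine map $\Lambda_n$. By Lemma \ref{Th:compact}, $\Lambda_n\to\id$. Solutions of (\ref{Eq:ode}) are unique, forwards and backwards. So for every $R$ and all large $n$,
\begin{equation}\label{Eq:conj}
z\circ\tilde g_n=G\circ z\quad\text{on }\{|z|<R\},\qquad G=G_3^{-1}\circ\Lambda_n\circ G_2\circ G_1.
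\end{equation}
Moreover, $G\to\id$ locally uniformly.

\textit{Step 2.} We claim that each $w\in B$ is fixed by $G$ for all large $n$. Otherwise, for some large $n$, the point $G(w)$ is close to $w$ but different from it, so it is not in $\Gamma w$. Choose a disk $D$ about $w$ whose $\Gamma$-translates are disjoint from one another and from $G(D)$.

Take $f_1,f_2\in C_c^\infty(D)$, extend them $\Gamma$-invariantly, and pull them back by $z$. We obtain functions on $S$ that are Lipschitz in the flat metric. By (\ref{Eq:conj}), $f_1\circ g_n$ vanishes on the part of $Y$ lying over $\Gamma D$. Lemma \ref{Th:height}(2) gives
\[
\iint_DN\,df_1\wedge df_2=0.
\]
Choosing $f_2$ equal to $x$ or to $y$ on the support of $f_1$, we find that $N$ has zero gradient in $D$. This contradicts $w\in B$.

\textit{Step 3.} Put $L_n=\Lambda_n^{-1}-\id$, an affine field. By Step 2, at each point of $B$ and for large $n$,
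\[
L_n\circ G_3=G_2\circ G_1-G_3=o(\ep_n).
\]
Since $B$ contains three points not on a line, $L_n=o(\ep_n)$. Hence $L_n\circ G_3=L_n+o(\ep_n^2)$. By (\ref{Eq:second}),
\[
[J_+,J_-]=\lim_n\tfrac23\,\ep_n^{-2}(\ep_nV_n-L_n)\qquad\text{pointwise on }B.
\]
The fields on the right belong to $\cP_d$. The restrictions of $\cP_d$ to $B$ form a finite-dimensional space, which is closed under pointwise limits. So $[J_+,J_-]$ agrees on $B$ with an element of $\cP_d$. The difference is the required field $W$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Th:main}.}
We return to the disk model. Let $\ell_\theta$ be the diameter in the direction $e^{i\theta}$. After a rotation, $\ell_0$ is a Strebel line. Let $\mathcal I\subset\mathbb R$ be the largest open interval containing $0$ such that $\ell_\theta$ is a Strebel line for all $\theta\in\mathcal I$.

By Lemmas \ref{Th:pencil} and \ref{Th:constant}, $\vp_\theta=e^{i\chi(\theta)}\vp_0$ on $\mathcal I$, with $\chi$ real and continuous and $\chi(0)=0$. Lemma \ref{Th:angle} gives $\cos(\chi(\theta)-\chi(\theta'))=\cos(\theta-\theta')$. Hence $\chi(\theta)=\mp\theta$ with a fixed sign, and
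\[
F(re^{i\theta})=[re^{\pm i\theta}\mu_{\vp_0}],\qquad0\le r<1,\quad\theta\in\mathcal I.
\]
If $\mathcal I$ had a finite endpoint, this formula would hold there by continuity. By (B), the corresponding diameter would be a Strebel line, contrary to the maximality of $\mathcal I$. So $\mathcal I=\mathbb R$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{Th:unique}.}
Let $\sigma,\tau$ be a Strebel pair, and take $\sigma$ as the basepoint. By Theorem \ref{Th:main}, every geodesic disk containing them is a \T disk. By (A), there is exactly one such \T disk. Any other pair of distinct points lies on infinitely many geodesic disks \cite{Li2}. Finally, a geodesic disk that is not a \T disk contains no Strebel pair, which means that $\pi$ is isometric on it. \qed

\section{Locally defined geodesic disks}\label{S:local}

Now let $F$ be defined only on a hyperbolic disk $U$. Call $\ell$ a Strebel line if $F(\ell\cap U)$ contains a Strebel pair. As before this is an open condition, and $F|_{\ell\cap U}$ extends uniquely to an isometry $F_\ell$ of $\ell$ onto a \T line. We show that these extensions fit together near any compact part of a Strebel line.

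\begin{lemma}\label{Th:extend}
Let $\Sigma$ be a compact segment of a Strebel line $\ell_0$. There are a neighborhood $\Omega$ of $\Sigma$ and a continuous map $\widetilde F:\Omega\to T(S)$ such that $F_\ell=\widetilde F$ on $\ell\cap\Omega$ for all lines $\ell$ sufficiently close to $\ell_0$.
\end{lemma}

\begin{proof}
Normalize $\ell_0$ as the imaginary axis, with $i\in U$, and enlarge $\Sigma$ to contain $i$. The Bers embedding realizes $T(S)$ as a bounded domain in a complex Banach space. For small real $\alpha,\beta$ put
\[
f(\alpha,\beta,\la)=F_{\ell(\alpha,\beta)}\big(\gamma_{\alpha,\beta}(i\la)\big).
\]
Each \T line lies in its \T disk. So $f$ extends holomorphically in $\la$ to $\re\la>0$, with a uniform bound.

Choose real-analytic coordinates near $i$ whose coordinate curves belong to two pencils of Strebel lines. In each coordinate separately, $F$ extends holomorphically to a fixed complex neighborhood with a fixed bound. By the theorem of Bernstein and Siciak \cite{Si}, a function with this property extends to a bounded holomorphic function of both variables near the given point. The neighborhood and the bound depend only on the data. So the theorem applies to Banach-valued maps, by composing with linear functionals. Thus $F$ is real-analytic near $i$, and $f$ extends holomorphically near $(0,0,1)\in\mathbb C^3$.

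Expand $f=\sum_mc_m(\alpha,\beta)w^m$, where $w=(1-\la)/(1+\la)$. For some $C$ and $r\in(0,1)$, the coefficients are holomorphic on a complex bidisk about $0$ and satisfy $\|c_m\|\le Cr^{-m}$ there. At its real points, $\|c_m\|\le C$. Apply the two-constants theorem in each variable. For every $r_1<1$ we get $\|c_m\|\le Cr_1^{-m}$ for all $m$, on a smaller complex neighborhood of $0$. Hence $f$ is real-analytic near $\{(0,0)\}\times(0,\infty)$.

Define $\widetilde F(i\la-\alpha)=f(\alpha,0,\la)$ near $\Sigma$. The maps $f(\alpha,\beta,\la)$ and $\widetilde F(\gamma_{\alpha,\beta}(i\la))$ are real-analytic on a connected neighborhood of $\{(0,0,\la):i\la\in\Sigma\}$. They agree near $(0,0,1)$, hence on that whole neighborhood.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Th:local}.}
Use $F_\ell$ to define the flat surface of each Strebel line. In the situation of Lemma \ref{Th:extend}, two lines close to $\ell_0$ that cross in $\Omega$ have the same image point at the crossing. Lemma \ref{Th:angle} holds for them: choose $\eta\in\Omega$, and note that the line through $\eta$ and $\omega_t$ is also close to $\ell_0$.

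Each crossing used in Lemma \ref{Th:compact}, Theorem \ref{Th:first} and Lemma \ref{Th:constant} involves lines that tend to a fixed Strebel line and meet in a fixed compact set. So Lemma \ref{Th:extend} applies to it for large $n$. Lemma \ref{Th:pencil} is local in $\theta$, and holds for the pencils at these crossings and for pencils of Strebel lines through a point of $U$. Hence all variation functions are again constant. The proof of Theorem \ref{Th:main} now applies to the diameters of $U$. \qed

\end{document}
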